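\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cH}{{\mathcal H}}
\newcommand{\Hbar}{\overline{{\mathcal H}}}
\newcommand{\Mbar}{\overline{{\mathcal M}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pro}{\mathbb{P}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Hyperelliptic divisor classes via the discriminant]{Classes of the hyperelliptic Weierstrass and $g^1_2$ divisors via the discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formulas of Edidin and Hu for the classes of the
divisors $\Hbar_{g,w}\subset\Hbar_{g,1}$ and $\Hbar_{g,g^1_2}\subset\Hbar_{g,2}$.
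Each formula is read off from the divisor of one explicit section of a product
of cotangent line bundles.
\end{abstract}

\maketitle

\section{Introduction}
Formulas for the classes of effective divisors have been a basic tool in the
study of moduli of curves since the work of Harris and Mumford \cite{HM}. For
the Weierstrass divisor in $\Mbar_{g,1}$ such a formula was found by Eisenbud
and Harris \cite{EiHa} in genus two and by Cukierman \cite{Cuk} in general.
This paper concerns two hyperelliptic counterparts. The divisor
$\Hbar_{g,w}\subset\Hbar_{g,1}$ is the closure of the locus of smooth
hyperelliptic curves marked at a Weierstrass point, and
$\Hbar_{g,g^1_2}\subset\Hbar_{g,2}$ is the closure of the locus of those marked
at two conjugate points. We give a direct proof of the following two theorems
of Edidin and Hu \cite[Theorems 1.1 and 1.2]{EdHu}.

\begin{thm}\label{main-1}
In $\Cl(\Hbar_{g,1})_\Q$ we have
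\begin{align*}
[\Hbar_{g,w}]={}&\frac{g+1}{g-1}\,\psi-\frac{\eta_{irr}}{2(2g+1)(g-1)}\\
&-\sum_{i=1}^{\lfloor (g-1)/2\rfloor}
\frac{(i+1)(2i+1)\,\eta_{i,0}+(g-i)[2(g-i)-1]\,\eta_{i,1}}{(2g+1)(g-1)}\\
&-\sum_{i=1}^{\lfloor g/2\rfloor}
\frac{2i(2i+1)\,\delta_{i,0}+2(g-i)[2(g-i)+1]\,\delta_{i,1}}{(2g+1)(g-1)}.
\end{align*}
\end{thm}

\begin{thm}\label{main-2}
In $\Cl(\Hbar_{g,2})_\Q$ we have
\begin{align*}
[\Hbar_{g,g^1_2}]={}&\frac{\psi_1+\psi_2}{g-1}-\frac{\eta_{irr}}{2(2g+1)(g-1)}
-\frac{g+1}{g-1}\,\delta_{0,2}\\
&-\sum_{i=1}^{\lfloor (g-1)/2\rfloor}
\frac{(i+1)(2i+1)\,\eta_{i,0}+(g-i)[2(g-i)-1]\,\eta_{i,2}}{(2g+1)(g-1)}\\
&-\sum_{i=1}^{\lfloor g/2\rfloor}
\frac{2i(2i+1)\,\delta_{i,0}+2(g-i)[2(g-i)+1]\,\delta_{i,2}}{(2g+1)(g-1)}\\
&+\sum_{i=1}^{\lfloor (g-1)/2\rfloor}\frac{2i(g-i-1)-1}{(2g+1)(g-1)}\,\eta_{i,1}
+\sum_{i=1}^{\lfloor g/2\rfloor}\frac{(2i-1)[2(g-i)-1]-2}{(2g+1)(g-1)}\,\delta_{i,1}.
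\end{align*}
\end{thm}

The boundary divisors are defined in Section \ref{sec.boundary}. On
$\Hbar_{g,n}$ one has $\delta_{i,0}=\delta_{i,n}$ for $i=g/2$ and
$\eta_{i,0}=\eta_{i,n}$ for $i=(g-1)/2$. The two displayed coefficients of such
a divisor agree, and it is to be counted once. For example, when $g=2$ Theorem
\ref{main-1} is the Eisenbud--Harris formula
$[\Hbar_{2,w}]=3\psi-\frac1{10}\eta_{irr}-\frac65\delta_{1,0}$.

The proof in \cite{EdHu} starts from Scavia's theorem \cite{Sca}, proved by
topological methods, that the $\psi$-classes and boundary classes form a basis
of $\Cl(\Hbar_{g,n})_\Q$. It then solves for the unknown coefficients using
four kinds of complete test families. Theorem \ref{main-1} can also be deduced
from an earlier relation of Cornalba \cite{Cor} (see Remark
\ref{rmk.cornalba}), which is in turn proved with the test families and
intersection numbers of Cornalba and Harris \cite{CH}. We know of no other
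proof of Theorem \ref{main-2} for all $g$.

Our proof needs no complete families and no knowledge of any Picard group. For
a curve $y^2=f(x)$ with marked points $(x_j,y_j)$ and discriminant $\Delta(f)$,
put
\begin{equation}\label{eq.phi}
\begin{split}
\Phi_1&=\Delta(f)\left(y_1^{\,g-1}\Bigl(\frac{dx_1}{y_1}\Bigr)^{g+1}\right)^{4g+2},\\
\Phi_2&=\Delta(f)\left((x_1-x_2)^{g-1}\,\frac{dx_1}{y_1}\otimes\frac{dx_2}{y_2}\right)^{4g+2}.
\end{split}
\end{equation}
These expressions do not depend on the equation, and on smooth curves they
vanish exactly along the two divisors in question. The boundary coefficients
come from their orders of vanishing as roots of $f$, or the two marked points,
collide.

The method is modeled on that of Kausz \cite{Kau}, who uses the discriminant to
define a section of a power of the determinant of the Hodge bundle and finds
its order from the way the roots of $f$ collide. Moreover, $\Phi_1$ amounts to
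an explicit trivialization, over smooth curves, of a power of the bundle
$\omega^{g+1}(-(g-1)W)$ studied by Gorchinskiy and Viviani \cite{GV} and by
Cornalba \cite{Cor}, where $W$ is the Weierstrass divisor. What we add is the
two-pointed section $\Phi_2$ and the observation that one local computation
with \eqref{eq.phi} gives both theorems.

{\bf Conventions and notation.} As in \cite{EdHu}, the ground field is $\C$ and
$g\geq2$. We take $n\in\{1,2\}$ and set $N=4g+2$. The cotangent line bundle at
the $j$th marking is $L_j$, its class is $\psi_j$, and $\psi=\psi_1$ when
$n=1$. The divisors in the two theorems are reduced, and their classes are
taken on the stack. The letter $S$ denotes a small disc with coordinate $s$.

\section{Stacks of pointed hyperelliptic curves}
Let $\cH_g$ be the stack of smooth hyperelliptic curves of genus $g$. Its
closure $\Hbar_g$ in $\Mbar_g$ is smooth \cite[Chapter XI, Lemma (6.15)]{ACG}.
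Put $\Hbar_{g,n}=\Hbar_g\times_{\Mbar_g}\Mbar_{g,n}$, and let $\cH_{g,n}$ be
the open substack of smooth curves. This section collects the standard facts
that we use.

\subsection{Equations and the discriminant}
A smooth hyperelliptic curve has an equation
\[
y^2=f(x)=f_0\prod_{k=1}^{2g+2}(x-a_k)
\]
with distinct $a_k$. The same is true of a family, \'etale locally on the base
\cite{AV}. We always choose $x$ to be finite at the marked points
$p_j=(x_j,y_j)$. Since the $g^1_2$ is unique, two equations of the same curve
are related by a substitution
\begin{equation}\label{eq.change}
\tilde x=\frac{ax+b}{cx+d},\qquad
\tilde y=\frac{\lambda y}{(cx+d)^{g+1}},\qquad ad-bc=1,\quad\lambda\neq0.
\end{equation}
The discriminant
\[
\Delta(f)=f_0^{N}\prod_{k\neq l}(a_k-a_l)
\]
is an $\SL_2$-invariant of binary forms of degree $2g+2$, homogeneous of degree
$N$ in their coefficients.

\subsection{The boundary divisors of $\Hbar_{g,1}$ and $\Hbar_{g,2}$}\label{sec.boundary}
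The boundary of $\Hbar_g$ is described in \cite{CH} and
\cite[Chapter XIII, Section 8]{ACG}. The map $\Hbar_{g,n}\to\Hbar_g$ is flat,
so a boundary divisor of $\Hbar_{g,n}$ dominates either $\Hbar_g$ or one of its
boundary divisors. This gives the following list of general members (see also
\cite{Sca}), in which the markings are general points of the components that
carry them.

\begin{itemize}
\item $\eta_{irr}$: a nodal curve $y^2=x^2A(x)$, where $A$ has degree $2g$ and
distinct nonzero roots.
\item $\delta_{0,2}$, for $n=2$ only: a smooth hyperelliptic curve with a
rational tail attached at a general point. Both markings lie on the tail.
\item $\delta_{i,k}$, for $1\le i\le\lfloor g/2\rfloor$ and $0\le k\le n$: two
smooth double covers of $\Pro^1$, of genera $i$ and $g-i$, glued at a
ramification point of each.
\item $\eta_{i,k}$, for $1\le i\le\lfloor (g-1)/2\rfloor$ and $0\le k\le n$:
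two smooth double covers of $\Pro^1$, of genera $i$ and $g-i-1$, glued along an
unramified fiber of each.
\end{itemize}

In the last two cases $k$ is the number of markings on the component of genus
$i$. For $n=2$ and $k=1$ we mean the reduced union of the loci given by the two
choices of that marking. In these two cases a component of genus $h$ carries,
apart from the nodes, $2h+1$ ramification points in type $\delta$ and $2h+2$ in
type $\eta$. The total over both components is $2g+2$.

The map $\Hbar_{g,n}\to\Hbar_g$ is smooth along $\cH_{g,n}$ and at each of the
curves listed. Hence $\Hbar_{g,n}$ is smooth in codimension one, and the class
of a line bundle in $\Cl(\Hbar_{g,n})$ is the divisor of any nonzero rational
section.

\section{Construction of the sections and the degenerations}

\subsection{The sections $\Phi_1$ and $\Phi_2$}
The form $dx/y=2\,dy/f'(x)$ is regular and nonzero wherever $x$ is finite. Its
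value $\theta_j=dx_j/y_j$ at $p_j$ therefore generates $L_j$. We write
\eqref{eq.phi} as $\Phi_n=\Delta(f)\,\varphi_n^N$, where
\[
\varphi_1=y_1^{\,g-1}\theta_1^{\,g+1},\qquad
\varphi_2=(x_1-x_2)^{g-1}\,\theta_1\otimes\theta_2 .
\]

\begin{prop}\label{prop.sections}
The formulas \eqref{eq.phi} define sections $\Phi_1$ of $L_1^{N(g+1)}$ on
$\cH_{g,1}$ and $\Phi_2$ of $(L_1\otimes L_2)^N$ on $\cH_{g,2}$. In
$\Cl(\Hbar_{g,1})$ and $\Cl(\Hbar_{g,2})$ respectively,
\begin{align}
N(g-1)[\Hbar_{g,w}]&=N(g+1)\psi-\sum_D\ord_D(\Phi_1)\,D,\label{eq.div1}\\
N(g-1)[\Hbar_{g,g^1_2}]&=N(\psi_1+\psi_2)-\sum_D\ord_D(\Phi_2)\,D,\label{eq.div2}
\end{align}
where $D$ runs over the irreducible boundary divisors.
\end{prop}

\begin{proof}
Under \eqref{eq.change} we have
\[
\tilde\theta_j=\lambda^{-1}(cx_j+d)^{g-1}\theta_j,\qquad
\tilde x_1-\tilde x_2=\frac{x_1-x_2}{(cx_1+d)(cx_2+d)},
\]
so $\tilde\varphi_n=\lambda^{-2}\varphi_n$ for $n=1,2$. Also
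$(cx+d)^{2g+2}\tilde f(\tilde x)=\lambda^2f(x)$, so
$\Delta(\tilde f)=\lambda^{2N}\Delta(f)$. Thus the value of $\Phi_n$ at a
pointed curve is independent of the equation. As $\cH_{g,n}$ is reduced, the
local sections \eqref{eq.phi} glue.

On $\cH_{g,n}$ neither $\Delta(f)$ nor $\theta_j$ vanishes. The function $y_1$
vanishes exactly when $p_1$ is a Weierstrass point, and it does so to first
order because $y$ is a local coordinate at such a point. Since $p_1\ne p_2$,
the function $x_1-x_2$ vanishes exactly when the markings are conjugate. It too
does so to first order, because $x$ is then a local coordinate at each marking.
So, away from the boundary, the divisors of $\Phi_1$ and $\Phi_2$ are
$(g-1)\Hbar_{g,w}$ and $(g-1)\Hbar_{g,g^1_2}$. Regarding $\Phi_n$ as a rational
section on $\Hbar_{g,n}$ gives \eqref{eq.div1} and \eqref{eq.div2}.
\end{proof}

\subsection{Families over a disc}
The orders $\ord_D(\Phi_n)$ can be computed on a smoothing of a single curve.

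\begin{lem}\label{lem.disc}
Let $X\to S$ be a family of stable $n$-pointed hyperelliptic curves with smooth
fibers for $s\neq0$, whose central fiber is a general point of the irreducible
boundary divisor $D$. If the surface $X$ is smooth, then $\ord_D(\Phi_n)$ is
the order of $\Phi_n|_S$ at $s=0$.
\end{lem}

\begin{proof}
On a chart around a general point of $D$, the divisor $D$ has an equation $r$,
and $\Phi_n$ is $r^{\ord_D(\Phi_n)}$ times a generator of its line bundle. Near
a node of the central fiber the universal curve is $\xi\zeta=q$ for a function
$q$ on the chart. The node persists along $D$, so $r$ divides $q$. Since $X$ is
smooth, $q|_S$ has a simple zero. Hence so does $r|_S$.
\end{proof}

The divisors $\delta_{i,k}$ and $\eta_{i,k}$ with $i\geq1$ are all reached by
the usual degeneration to an admissible cover \cite{HM}, which we now write
out. Let $C'\cup C''$ be a general curve of one of these types, and let $m$ be
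the number of ramification points of $C''$ other than nodes. Put
\[
e=\begin{cases}1&\text{if $m$ is even (type $\eta$),}\\
2&\text{if $m$ is odd (type $\delta$),}\end{cases}
\qquad t=s^e,\qquad t^{m/2}=s^{em/2}.
\]
Choose coordinates $x$ and $u$ on the lines covered by $C'$ and $C''$, so that
the nodes lie over $x=0$ and $u=\infty$ and so that $x=\infty$ is not a branch
point. The remaining branch points are the roots of a polynomial $A(x)$ of
degree $2g+2-m$ with $A(0)\neq0$, and $m$ points $u=b_1,\dots,b_m$. For
$s\neq0$ consider the curves
\begin{equation}\label{eq.family}
y^2=f(x)=A(x)\prod_{k=1}^m(x-tb_k),
\qquad\text{and set}\quad u=x/t,\quad v=y/t^{m/2}.
\end{equation}

\begin{lem}\label{lem.family}
The family \eqref{eq.family} extends to a family $X\to S$ with smooth total
space and central fiber $C'\cup C''$. At a general point of $C'$ the functions
$x,s$ are local coordinates on $X$ and $y$ is a unit. At a general point of
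$C''$ the functions $u,s$ are local coordinates and $v$ is a unit.
\end{lem}

\begin{proof}
Let $P\subset\Pro^1_x\times\Pro^1_u\times S$ be the closure of the surface
$x=tu$. Its central fiber is the union of the $x$-line $\{u=\infty\}$ and the
$u$-line $\{x=0\}$. Let $X$ be the normalized double cover $y^2=f$ of $P$. Near
the two lines, away from their common point, $X$ is given respectively by
\[
y^2=A(x)\prod_k(x-tb_k)\qquad\text{and}\qquad v^2=A(tu)\prod_k(u-b_k).
\]
There it is smooth over $S$, and setting $s=0$ gives $C'$ and $C''$ minus the
nodes. This also proves the assertions about local coordinates.

Near the common point put $z=1/u$. Then $P$ is the surface $xz=s^e$, and
$f=x^mA(x)\prod_k(1-b_kz)$ is $x^m$ times the square of a unit. If $m$ is even,
$X$ is therefore two disjoint copies of $xz=s$. If $m$ is odd, $X$ is obtained
by adjoining $\xi=\sqrt x$ and $\zeta=s/\xi=\sqrt z$, so it is the surface
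$\xi\zeta=s$. In both cases $X$ is smooth and its central fiber is
$C'\cup C''$. (For even $m$ there are two ways to glue, but the involution of
$C''$ identifies the resulting curves.)
\end{proof}

\section{Computations}

\subsection{The orders of $\Phi_1$ and $\Phi_2$ along the boundary}

\begin{prop}\label{prop.orders}
\leavevmode
\begin{enumerate}
\item $\ord_{\eta_{irr}}(\Phi_n)=1$.
\item $\ord_{\delta_{0,2}}(\Phi_2)=N(g+1)$.
\item Let $D$ be any other irreducible boundary divisor. Write its general
member as $C'\cup C''$ with $p_1\in C'$, and define $m$ and $e$ as above. Then
\[
\ord_D(\Phi_n)=
\begin{cases}
e\,m(m-1)&\text{if all markings lie on $C'$,}\\
e\,[N-m(2g+2-m)]&\text{if $n=2$ and $p_2\in C''$.}
\end{cases}
\]
\end{enumerate}
\end{prop}

\begin{proof}
In each case we apply Lemma \ref{lem.disc} to $\Phi_n=\Delta(f)\varphi_n^N$.

(1) Take the family $y^2=(x^2-s)A(x)$, whose total space is smooth, and extend
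the markings by keeping $x_j$ constant. As the markings are general, $y_j$ and
$x_1-x_2$ are units and $\theta_j$ generates $L_j$. Hence $\varphi_n$ has order
$0$. The roots $\pm\sqrt s$ contribute the factor $-4s$ to $\Delta(f)$, and the
product of the other factors is a unit.

(2) Let the tail be attached to $C$ at $p$, with $x(p)=0$ and $y(p)\neq0$. Blow
up $C\times S$ at $(p,0)$. Then $u=x/s$ is a coordinate on the exceptional
curve, and we take $u=0$ and $u=1$ as the markings. Now $\Delta(f)$ is constant,
while $x_1-x_2=-s$ and both $\theta_j=s\,du/y_j$ have order $1$. Thus
$\varphi_2$ has order $(g-1)+2=g+1$.

(3) Take the family of Lemma \ref{lem.family}. The only factors of $\Delta(f)$
that vanish at $s=0$ are the $m(m-1)$ differences $t(b_k-b_l)$, so $\Delta(f)$
has order $em(m-1)$. Extend a marking on $C'$ by keeping $x$ constant, and a
marking on $C''$ by keeping $u$ constant. If all markings lie on $C'$, then
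$\varphi_n$ has order $0$, as in (1). If $p_2\in C''$, then $\theta_1$ is still
a generator and $x_1-x_2=x_1-tu(p_2)$ is still a unit, but
\[
\frac{dx}{y}=t^{1-m/2}\,\frac{du}{v}
\]
and $du/v$ generates $L_2$. So $\Phi_2$ has order
\[
e\,[m(m-1)+N(1-m/2)]=e\,[N-m(2g+2-m)].\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main-1}}\label{sec.proof-1}
For $n=1$ or $2$, the first case of Proposition \ref{prop.orders}(3) gives
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
D&m&e&\ord_D(\Phi_n)\\ \hline
\eta_{i,0}&2i+2&1&2(i+1)(2i+1)\\
\eta_{i,n}&2(g-i)&1&2(g-i)[2(g-i)-1]\\
\delta_{i,0}&2i+1&2&4i(2i+1)\\
\delta_{i,n}&2(g-i)+1&2&4(g-i)[2(g-i)+1]
\end{array}
\]
Take $n=1$, substitute these values and $\ord_{\eta_{irr}}(\Phi_1)=1$ into
\eqref{eq.div1}, and divide by $N(g-1)=2(2g+1)(g-1)$.\qed

\subsection{Proof of Theorem \ref{main-2}}
The second formula in Proposition \ref{prop.orders}(3) is symmetric in $m$ and
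$2g+2-m$, so it does not matter which marking lies on the component of genus
$i$. Along every component of $\eta_{i,1}$ and of $\delta_{i,1}$ it gives,
respectively, the orders
\begin{align*}
N-(2i+2)(2g-2i)&=-2\,\bigl(2i(g-i-1)-1\bigr),\\
2\,[N-(2i+1)(2g-2i+1)]&=-2\,\bigl((2i-1)[2(g-i)-1]-2\bigr).
\end{align*}
The remaining orders are given by the table in Section \ref{sec.proof-1} with
$n=2$ and by parts (1) and (2) of Proposition \ref{prop.orders}. Substitute
them all into \eqref{eq.div2} and divide by $2(2g+1)(g-1)$.\qed

\begin{rmk}
Rational coefficients enter only in the final division. After multiplication by
$2(2g+1)(g-1)$, both formulas hold in the integral divisor class groups.
\end{rmk}

\begin{rmk}\label{rmk.cornalba}
Cornalba \cite{Cor} defines a line bundle $\mathcal Z$ on $\Hbar_g$ whose
pullback to $\Hbar_{g,1}$ has class
\[
(g+1)\psi-(g-1)[\Hbar_{g,w}]-\sum_i(2g-4i)\delta_{i,1}-\sum_i(g-2i-1)\eta_{i,1}.
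\]
Writing $\eta_i$ and $\delta_i$ for the images of $\eta_{i,0}$ and
$\delta_{i,0}$ in $\Hbar_g$, the relation in \cite[Theorem 2]{Cor} reads
\[
N[\mathcal Z]=\eta_{irr}+\sum_i2(i+1)(2i+1)\eta_i+\sum_i4i(2i+1)\delta_i.
\]
Its pullback to $\Hbar_{g,1}$ is a rearrangement of Theorem \ref{main-1}. We
have not used this relation, so it provides an independent check on the table
in Section \ref{sec.proof-1}.
\end{rmk}

\end{document}
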